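\documentclass[aps,pre,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\statement}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{On the Cost of Macroscopic Excitations in Random RNA Secondary
Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical studies of random RNA at zero temperature suggest a standard
droplet phase, in which changing a finite fraction of the base pairs
costs an energy $L^\theta$ with $\theta\simeq1/3$. We prove that, for
Gaussian disorder, this picture is inconsistent for every $\theta<1/2$.
If one exponent bounds both the density of droplets and the pinching
energy, then every macroscopic excitation costs an energy of order $L$.
The same conclusion holds if the exponent measured by
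$\varepsilon$-coupling exceeds the pinching exponent, which we show to
be at most $1/2$. For pairing energies with a power-law tail of index
$2<\alpha<4$ we determine both exponents with no scaling assumption:
the pinching exponent is $2/\alpha$, and the exponent of macroscopic
excitations is $1$.
\end{abstract}

\maketitle

\section{Introduction}

A strand of RNA folds by pairing its own bases, and the list of these
pairs, its secondary structure, is to a good approximation planar.
Ground states can then be computed in polynomial time~\cite{NJ}. This
has made random RNA a favourite testing ground for theories of glassy
phases, and its low energy landscape has been debated since the work of
Higgs~\cite{HIGGS,PPR}.

Two probes have been used. The first one is \emph{pinching}, which cuts
the molecule into two independent parts. Bundschuh and Hwa~\cite{BH}
found that its cost grows as $\log L$ with the length $L$, or at most as
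a small power. Hui and Tang~\cite{HT} found $\log^2L$. For pairing
energies with a power-law tail of index $\alpha$ they proposed the law
$L^{2/\alpha}$, on heuristic and numerical grounds.

The second probe is \emph{$\varepsilon$-coupling}, a bulk repulsion from
the ground state. With it Marinari, Pagnani and
Ricci-Tersenghi~\cite{MPR} concluded that excitations involving a finite
fraction of the pairs cost $L^\theta$ with $\theta\simeq1/3$, and that
the system is in a standard droplet phase~\cite{DROPLET}. Krzakala,
M\'ezard and M\"uller~\cite{KMM} obtained $\theta\simeq0.23$ by the same
method. The two probes have generally been read as competing
measurements of a single exponent (see~\cite{MG} for a summary). To our
knowledge neither exponent has been determined rigorously in these
models.

Here we show that, in the non-degenerate models of~\cite{MPR}, the
single-exponent picture is false. A ground state that is stable on the
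scale of the pinching energy is automatically stable on the scale $L$.
This last property is Aldous's asymptotic essential
uniqueness~\cite{ALDOUS}. It has been proved for a dynamic programming
problem with nearest-neighbour interactions~\cite{ABL}, whereas base
pairs have unbounded range. Chatterjee~\cite{CHATTERJEE} showed in a
general Gaussian setting that chaos produces distant, nearly optimal
states. Our first theorem goes in the converse direction.

The proof combines two older ideas. Following Imry and Ma, and Aizenman
and Wehr~\cite{IMRYMA}, we play the unbounded tail of a Gaussian bulk
gain against a boundary cost. Following Bundschuh and Hwa~\cite{BH}, we
cut favourable segments out of the chain and fold the remainder on its
own. What we add is a choice of segments on which all nearly optimal
structures must agree, and a covering of the chain by such segments of
many different sizes.

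Section~\ref{sec:models} defines the models and observables.
Section~\ref{sec:methods} develops three tools, which
Section~\ref{sec:results} applies first to Gaussian and then to
power-law disorder. Section~\ref{sec:conclusions} compares the outcome
with the numerical literature and states what remains open.

\section{Models}\label{sec:models}

A structure on $L$ bases is a set of disjoint, non-crossing pairs
$(i,j)$ with $j-i\ge\kappa$, where $\kappa\ge1$ is fixed. We identify it
with its indicator vector. There are at most $3^L$ structures. The pairs
of a structure divide the diagram into \emph{loops}, one of which is the
exterior loop.

We work with the weights $w_{ij}=-e_{ij}$, the opposites of the pairing
energies. The ground state $S=S(w)$ maximizes $w\cdot S$, and $W_L$
denotes the maximum. We consider two classes of disorder. In both, the
ground state is almost surely unique and contains only pairs of positive
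weight.
\begin{itemize}
\item In the \textbf{Gaussian models}, $w_{ij}=J(r_i,r_j)+g_{ij}$. The
letters $r_i$ are i.i.d.\ in a finite alphabet, $J$ is a real symmetric
matrix, and the $g_{ij}$ are independent standard Gaussians. The case
$J=0$ is the Gaussian disorder (GD) model. The non-degenerate (ND) model
of~\cite{MPR} is obtained with four letters and $\kappa=4$, measuring
energies in units of the noise amplitude and giving any finite energy to
mismatches.
\item In the power-law model (the \textbf{PL model}), the $w_{ij}$ are
i.i.d., with a continuous law of finite variance and
$\Prob(w>x)\asymp x^{-\alpha}$ for large $x$, where $2<\alpha<4$. This
includes a Gaussian law with an arbitrarily small power-law admixture.
\end{itemize}
The constants $c,C>0$ depend only on the model and may change from line
to line.

The mean $M_L=\E W_L$ is superadditive. It is $O(L)$, by a union bound
in the Gaussian case and by Section~\ref{sec:pl} in the PL case. Hence
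$M_L/L$ converges to its supremum $\mu$. We set
\begin{equation}
\delta(L)=\mu L-M_L\ge0,\qquad \delta^*(x)=\max_{0\le n\le x}\delta(n).
\end{equation}
The function $\delta$ is subadditive. The mean pinching energy
$P(L)=M_{2L}-2M_L$, defined as in~\cite{HT}, satisfies
\begin{equation}
P(L)=2\delta(L)-\delta(2L),\qquad
\delta(L)=\sum_{k\ge0}2^{-k-1}P(2^kL).
\label{eq:pinch}
\end{equation}
So an upper bound by a sublinear power of $L$, or by a power of
$\log L$, holds for $P$ if and only if it holds for $\delta$.

An \emph{excitation} is any random structure $S'$, which may depend on
the disorder. Its \emph{cost} is $\E[W_L-w\cdot S']$ and its
\emph{distance} is $\E|S\setminus S'|/L$. (The distance of~\cite{MPR}
differs from this by a term independent of $S'$.) Let $\Delta E(d,L)$ be
the least cost of an excitation of distance at least $d$.

The $\varepsilon$-coupling method selects the structure $S_\varepsilon$
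that maximizes
\begin{equation}
w\cdot S'+\varepsilon\,|S\setminus S'|/L .
\label{eq:eps}
\end{equation}
We call its distance $d(\varepsilon,L)$. By construction its cost is at
most $\varepsilon$, and no excitation with the same or a larger distance
is cheaper. Thus $\Delta E(d,L)$ is the quantity that was fitted to
$L^{1/3}$ in~\cite{MPR}.

We call a model \emph{rigid} if
\begin{equation}
\liminf_{L\to\infty}\Delta E(d,L)/L>0\qquad\text{for every }d>0 .
\end{equation}
The empty structure costs at most $\mu L$. In a rigid model, therefore,
the exponent of $\Delta E(d,L)$ is exactly $1$ at every attainable
distance, and $d(\varepsilon,L)\to0$ whenever $\varepsilon=o(L)$.

A \emph{soft sequence} is a sequence of excitations of cost $o(L)$,
along some sequence of lengths $L\to\infty$. The ground states
themselves form one. Let $d_*$ be the supremum of the limiting distances
of soft sequences. Rigidity is equivalent to $d_*=0$.

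\section{Methods}\label{sec:methods}

Divide the chain into blocks of $\ell$ bases, and let
$N=\lfloor L/\ell\rfloor$. A \emph{marking} is a way of writing the
weights inside each block, using auxiliary randomness, as
\begin{equation}
w=u+\chi\,a .
\end{equation}
Here $a$ is an integrable non-negative vector, and $\chi\in\{0,1\}$
equals $1$ with probability $p\in(0,1)$. We require $\chi$ to be
independent of the triple formed by $u$, $a$ and the letters of the
block. These data are i.i.d.\ over blocks, and independent of the
variables $g_{ij}$ (or $w_{ij}$, in the PL model) that join different
blocks. For a quantity $X_b$ attached to block $b$, its average over
marked blocks is
\begin{equation}
\langle X\rangle=\frac1{pN}\,\E\sum_{b=1}^N\chi_bX_b .
\end{equation}
Limits of such averages are taken as $L\to\infty$ at fixed $\ell$.

Our first tool says that a nearly optimal structure has to collect the
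extra weight $a$.

\statement{Lemma 1 (excision).} \textit{For every marking and every soft
sequence,}
\begin{equation}
\liminf\,\langle a\cdot S'\rangle\ \ge\ \E W_\ell(u+a)-\mu\ell .
\label{eq:excision}
\end{equation}

\pf Put $u=w$ on pairs that join different blocks. Let $m_n$ be the mean
optimal weight of $n$ blocks with the weights $u$. By superadditivity
$m_n/n$ converges to its supremum $m$, and $m\le\mu\ell$ because
$u\le w$. Allowing for one incomplete block,
\begin{equation}
\E[w\cdot S']\le Nm+pN\langle a\cdot S'\rangle+O(1).
\end{equation}

Now fold each marked block on its own, and fold the unmarked blocks as
if they were contiguous. The result is planar, and it respects the
minimal span because reinserting blocks only lengthens pairs. Given the
marks, the unmarked blocks have exactly the law of a chain with the
weights $u$. Therefore
\begin{equation}
M_L\ge pN\,\E W_\ell(u+a)+(1-p)Nm-o(N).
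\end{equation}
Subtract the two inequalities and use $M_L-\E[w\cdot S']=o(N)$. \done

Marked blocks may be rare. The second tool shows that this does not
matter, provided they occur on arbitrarily large scales. The \emph{core}
of a block consists of its positions $\ell/4<i\le3\ell/4$. Let
$\Lambda_b$ be the number of pairs of $S\setminus S'$ with an endpoint
in the core of block $b$.

\statement{Lemma 2 (covering).} \textit{Let $0<\zeta<1$ and $p_0>0$.
Suppose that for arbitrarily large $\ell$ there is a marking with
$p\ge p_0$ such that $\limsup\langle\Lambda\rangle\le\zeta\ell$ for
every soft sequence. Then $d_*\le C\zeta\log(e/\zeta)$.}

\pf Take such markings with lengths $\ell_1<\ell_2<\cdots$ and
probabilities $p_1,p_2,\dots$. Realize them on the same disorder, with
auxiliary variables that are conditionally independent given the
disorder. Let $V_t$ be the set of bases that lie in no marked core of
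the first $t$ levels. The probability that $i\in V_t$ is periodic in
$i$. Call its average $v_t$.

The events $i\in V_t$ and $j\in V_t$ are independent when
$|i-j|\ge2\ell_t$. So the number of bases of $V_t$ in a core of level
$t+1$ has variance at most $4\ell_t\ell_{t+1}$. Its covariance with the
mark of that block is then at most $2\sqrt{\ell_t\ell_{t+1}}$. A core
fills at least a third of a large block, and it follows that
\begin{equation}
v_{t+1}\le(1-p_{t+1}/3)\,v_t+o(1)\qquad(\ell_{t+1}\to\infty).
\end{equation}

Stop at the first $t$ for which $p_1+\dots+p_t\ge3\log(1/\zeta)$. The
number of steps is bounded in terms of $\zeta$ and $p_0$, so if the
lengths grow fast enough then $v_t\le2\zeta$. Every pair of
$S\setminus S'$ has an endpoint in $V_t$ or in a marked core. Hence
$d_*\le2\zeta+\zeta(p_1+\dots+p_t)\le3\zeta+3\zeta\log(1/\zeta)$. \done

The third tool bounds the pinching energy by the energy fluctuations.
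Bounds of this kind go back to Alexander~\cite{ALEXANDER} and usually
lose a logarithm, which we cannot afford here.

\statement{Lemma 3.} \textit{If $\|W_n-M_n\|_q\le Cn^\omega$ for all
$n$, with $1/q<\omega<1$, then $\delta(n)=O(n^\omega)$.}

\pf Close a long chain into a circle and forbid the at most $\kappa^2$
pairs that become too short. This changes $M_L$ by $O(1)$. For an arc
$A$ with $|A|\le7L/8$, the optimal weight $W(A)$ has the law of
$W_{|A|}$. Put $Z(A)=W(A)-\mu|A|$, which is superadditive over adjacent
arcs.

The loops of the ground state form a tree whose edges are the pairs.
Orient each edge towards the side with more bases, and take a loop with
no outgoing edge. It is bordered by unpaired bases and by closed arcs of
at most $L/2+1$ bases. Grouping consecutive pieces gives complementary
arcs $A,B$, with lengths in $[L/4,3L/4]$, that no pair joins.

Define the intervals of level $k\le\lceil\log_2L\rceil$ by cutting at
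the points $\lfloor iL/2^k\rfloor$. They have length at most $2L/2^k$.
Fix $h=2^{-k_0}$ with $1/L\le h\le1/32$, and enlarge $A,B$ to the
smallest unions $A',B'$ of intervals of level $k_0$. These have lengths
in $[L/4,7L/8]$, and there are at most $h^{-2}$ possibilities for each.
Each of $A'\setminus A$ and $B'\setminus B$ is a disjoint union of at
most two intervals of each finer level. By superadditivity,
\begin{equation}
Z(A)+Z(B)\le Z(A')+Z(B')
+4\sum_{k>k_0}\ \max_{I\text{ of level }k}\,(-Z(I))_+ .
\end{equation}
The left side has mean $-\delta(L)+O(1)$. The maximum of level $k$ has
mean at most $\delta^*(2L/2^k)+C2^{k/q}(L/2^k)^\omega$, and the last
terms are summable because $\omega>1/q$. Since $|A'|+|B'|\ge L$, we
obtain
\begin{equation}
\min_{L/4\le n\le7L/8}\frac{\delta(n)}n\le\frac{\delta(L)+R(L)}L,
\qquad
R(L)=Ch^{-2}L^\omega+4\sum_{j\ge0}\delta^*(2^{-j}hL).
\label{eq:descent}
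\end{equation}

Put $\beta=(2+\omega)/3$. Suppose that $R(L)\le\psi(L)$ for $L\ge L_0$,
where $\psi(x)$ is a non-negative combination of $x^\omega$ and
$x^\beta$. Given $n\ge L_0$, iterate~(\ref{eq:descent}) from an
arbitrarily large length until the length first drops to $n$ or below.
The errors are bounded by a geometric series, and $\delta(L)/L\to0$. So
some $n'\in[n/4,n]$ has $\delta(n')\le C\psi(n)$. Apply
$\delta(n)\le\delta(n')+\delta(n-n')$ and repeat with $n-n'\le3n/4$ in
place of $n$. This gives
\begin{equation}
\delta(n)\le C\psi(n)+\mu L_0\qquad\text{for all }n,
\label{eq:psi}
\end{equation}
with $C$ independent of the coefficients of $\psi$.

We use~(\ref{eq:psi}) twice. First, the bound $\delta(n)\le\mu n$ and
the choice $h\asymp L^{-(1-\omega)/3}$ give $\delta(n)=O(n^\beta)$.
Hence $F_t=\sup_n\delta(n)/(n^\omega+tn^\beta)$ is finite for every
$t>0$. Second, a fixed $h$ gives
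$F_t\le C(h^{-2}+h^\omega F_t)+\mu L_0(h)$. If $Ch^\omega\le1/2$, this
bounds $F_t$ uniformly in $t$. Let $t\to0$. \done

\section{Results}\label{sec:results}

\subsection{The GD and ND Models}

This subsection applies to every Gaussian model. The function $W_L$ is
$\sqrt L$-Lipschitz in $g$, and changing one letter changes it by at
most $2\max|J|$. The Gaussian and bounded-difference concentration
inequalities~\cite{BLM} give $\|W_L-M_L\|_4\le C\sqrt L$. By Lemma 3,
\begin{equation}
\delta(L)\le C\sqrt L .
\label{eq:sqrt}
\end{equation}

Let $g'$ be an independent copy of $g$. We measure the sensitivity of
the ground state to a random perturbation by
\begin{equation}
w^\varphi=J+g\cos\varphi+g'\sin\varphi,\qquad
D(\varphi,L)=\frac1L\,\E\,|S(w)\,\triangle\,S(w^\varphi)| .
\end{equation}
The added noise moves the energies of macroscopically different
structures by amounts of order $\sqrt L\sin\varphi$. Our basic result
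compares this scale with the pinching energy.

\statement{Theorem 1.} \textit{Let $0<\eta<1$ and $\lambda<\infty$.
Suppose that for arbitrarily large $\ell$ there is an angle
$\varphi\in(0,\pi/2]$ such that
\begin{equation}
\delta(\ell)\le\lambda\sqrt\ell\,\sin\varphi,\qquad
D(\varphi,\ell)\le\eta .
\end{equation}
Then $d_*\le C\eta^{1/5}$, where $C$ does not depend on $\lambda$.}

\pf We mark the blocks in which the noise happens to reinforce the
ground state. Write $s=\sqrt\ell\sin\varphi$.

\emph{The marking.} Inside a block write $g=X\cos\varphi+\xi\sin\varphi$,
with $X,\xi$ independent standard Gaussian vectors. Let $T=S(J+X)$ be
the ground state of the block with weights $J+X$, so that
$\E|T\triangle S(w)|\le\eta\ell$. Put $\nu=T/\sqrt{|T|}$ and
$z=\nu\cdot\xi$. (If $T$ is empty, put $\nu=0$ and take for $z$ a new
standard Gaussian.) Then $z$ is standard Gaussian and independent of the
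letters, of $X$ and of $\xi^\perp=\xi-z\nu$.

Fix $K\ge2$, to be chosen in terms of $\eta$ and $\lambda$ only. Realize
$z$ as $(1-\chi)z_0+\chi z_1$ with $\chi,z_0,z_1$ independent. Here
$p=\Prob(z>K)$, while $z_0$ and $z_1$ are standard Gaussians conditioned
to be at most $K$ and larger than $K$. With $\Gamma=z_1-z_0$, the
vectors
\begin{equation}
u=J+X\cos\varphi+(\xi^\perp+z_0\nu)\sin\varphi,\qquad
a=\Gamma\,\nu\sin\varphi
\end{equation}
define a marking. We have $\|z_0\|_2\le1$ and $\|z_1\|_2\le K+1$, so
$\|\Gamma\|_2\le2K$. Also $p\,\E\Gamma=-\E z_0\le1$.

Let $U=S(u)$ be the ground state of the block with weights $u$. The pair
$(T,u)$ has the law of $(T,w)$ conditioned on $z\le K$, an event of
probability at least $1/2$. Hence
\begin{equation}
\E|T\triangle U|\le2\eta\ell .
\label{eq:TU}
\end{equation}

\emph{Soft structures contain most of $U$.} For a structure $S'$ put
$Y(S')=a\cdot T-a\cdot S'$. Then
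\begin{equation}
\frac s\ell\,\Gamma\,|T\setminus S'|\ \le\ Y(S')\ \le\
\Gamma\sqrt{|T\setminus S'|}\,\sin\varphi .
\label{eq:Y}
\end{equation}
The upper bound, (\ref{eq:TU}) and the Cauchy--Schwarz inequality give
$\E Y(U)\le3Ks\sqrt\eta$. Since $W_\ell(w)\le W_\ell(u)+\chi\,a\cdot T$,
we also have $\E W_\ell(u)\ge M_\ell-s$. Using $U$ as a trial structure
for the weights $u+a$,
\begin{equation}
\E W_\ell(u+a)-\mu\ell\ \ge\
\E[a\cdot T]-3Ks\sqrt\eta-s-\delta(\ell).
\end{equation}
By Lemma 1, every soft sequence has
$\limsup\langle Y(S')\rangle\le(3K\sqrt\eta+1+\lambda)s$. Now
$\Gamma\ge K/2$ unless $z_0>K/2$, which has probability at most $4/K^2$.
The lower bound in~(\ref{eq:Y}) therefore gives
\begin{equation}
\limsup\frac{\langle|T\setminus S'|\rangle}{\ell}
\le6\sqrt\eta+\frac{2(1+\lambda)}K+\frac4{K^2}\le7\sqrt\eta ,
\end{equation}
once $K$ is large enough. Together with~(\ref{eq:TU}),
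\begin{equation}
\limsup\,\langle|U\setminus S'|\rangle\le9\sqrt\eta\,\ell .
\label{eq:US}
\end{equation}
This also holds with $S'$ replaced by the ground state $S$ of the whole
chain.

\emph{The ground state has few other pairs in the block.} Let $Q$ be the
sum, over the loops of a structure on $\ell$ bases, of the squared
number of unpaired bases in the loop. At least $Q/2-\kappa\ell$ allowed
pairs join two unpaired bases of the same loop. If the structure is the
ground state, all of them have non-positive weight. Given the letters,
these are independent events of probability at most some $q_0<1$. So for
the ground state $\Prob(Q\ge x)\le3^\ell q_0^{x/2-\kappa\ell}$, and
$\E Q\le C\ell$. The conditioning on $z\le K$ costs at most a factor
$2$, so $\E Q(U)\le C\ell$ as well.

Consider now a pair of $S\setminus U$ with an endpoint $i$ in the block.
There are three cases.
\begin{itemize}
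\item The base $i$ is paired in $U$. Its pair in $U$ is then missing
from $S$. There are at most $2|U\setminus S|$ such bases.
\item The base $i$ is unpaired in $U$, and its loop is the exterior one
or is bordered by a pair of $U\setminus S$. There are at most
$2|U\setminus S|+1$ such loops. By Cauchy--Schwarz they contain at most
$\sqrt{Q(U)(2|U\setminus S|+1)}$ unpaired bases.
\item The base $i$ is unpaired in $U$, and its loop is interior and
bordered only by pairs of $S$. By planarity its partner $j$ in $S$ is
another unpaired base of that loop. Optimality of $U$ gives
$u_{ij}\le0$, whereas $w_{ij}>0$. Thus $a_{ij}>0$, and the pair belongs
to $T\setminus U$.
\end{itemize}
A pair of $S\setminus S'$ that touches the block is either in
$U\setminus S'$ or of one of these three kinds. Averaging
with~(\ref{eq:TU}), (\ref{eq:US}) and Cauchy--Schwarz gives
$\limsup\langle\Lambda\rangle\le C\eta^{1/4}\ell$ for large $\ell$. The
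probability $p$ does not depend on $\ell$, so Lemma 2 applies when
$C\eta^{1/4}<1$. Otherwise the claim is trivial. \done

The same marking gives an unconditional statement at large distances.
Take $\ell=\kappa+1$, so that a block has a single allowed pair, and
take for $z$ its Gaussian variable, with $a=\Gamma$. By Lemma 1 a soft
sequence misses this pair in at most a fraction $C/K$ of the marked
blocks. For large $K$, both $S$ and $S'$ contain it in at least half of
them. So a positive density of ground state pairs survives in every
excitation of cost $o(L)$. No exponent below $1$ can describe the whole
range of distances.

We now pass to the density of states, on which the scaling analysis
of~\cite{MPR} rests. Let $S_1$ be the second best structure and $E_1$
its energy above the ground state. Define
\begin{equation}
\rho_L(k)=\lim_{E\downarrow0}
\frac{\Prob(E_1\le E,\ |S\triangle S_1|=k)}E,\qquad
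\Omega(L)=\sum_k\Big(\frac kL\Big)^{3/2}\rho_L(k).
\end{equation}
Thus $\rho_L(k)$ is the density at zero energy of excitations that
change $k$ pairs, and $1/\Omega(L)$ is an energy scale.

\statement{Theorem 2.} \textit{Either the model is rigid, or
$\delta(L)\,\Omega(L)\to\infty$.}

\pf Condition on the letters. The path $t\mapsto w^t$ is smooth and
stationary. Three distinct structures are never collinear, so triple
ties have codimension two and are almost surely avoided. The ground
state therefore changes only through crossings of two structures.

If two structures differ in $k$ pairs, the derivative of their energy
difference is a centred Gaussian of variance $k$, independent of $w^t$.
Its negative part has mean $\sqrt{k/2\pi}$. By Rice's
formula~\cite{RICE}, the rate at which one replaces the other is
$\sqrt{k/2\pi}$ times the density of their energy difference at zero, on
the event that they are the two best structures. Summing over structures
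and averaging over the letters, changes of $k$ pairs occur at the rate
$\rho_L(k)\sqrt{k/2\pi}$. The triangle inequality gives
\begin{equation}
D(\varphi,L)\le\varphi\sqrt L\,\Omega(L).
\end{equation}

Suppose that $\delta\,\Omega$ is bounded along a subsequence. Given
$\eta$, choose $\varphi=\min\{1,\eta/(\sqrt L\,\Omega)\}$. Then
$D\le\eta$. Moreover $\delta/(\sqrt L\sin\varphi)$ is bounded along the
subsequence, by assumption if $\varphi<1$ and by~(\ref{eq:sqrt}) if
$\varphi=1$. Theorem 1 gives $d_*\le C\eta^{1/5}$ for every $\eta$, so
$d_*=0$. \done

In the droplet model there are of order $L/k$ independent excitations of
size comparable to $k$, each with a density of order $k^{-\theta}$ at
zero energy. For $k$ of order $L$ this is the hypothesis of~\cite{MPR}.
The same exponent is taken to govern the effect of boundary conditions,
that is, pinching.

\statement{Corollary.} \textit{There is no $\theta\in[0,1/2)$ for which
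the following three properties all hold:}
\begin{itemize}
\item[(i)] $\sum_{k\le k'<2k}\rho_L(k')\le C\,(L/k)\,k^{-\theta}$
\textit{for all $k$ and $L$;}
\item[(ii)] \textit{the pinching energy is $O(L^\theta)$;}
\item[(iii)] $\Delta E(d,L)=O(L^\theta)$ \textit{for some $d>0$.}
\end{itemize}

\pf Summing (i) over dyadic values of $k$ gives
$\Omega(L)\le CL^{-\theta}$. By (ii) and~(\ref{eq:pinch}),
$\delta\,\Omega$ is bounded. The model is then rigid, which contradicts
(iii). \done

The same proof applies if $x^\theta$ is replaced throughout by a power
of $\log(2x)$. A marginal droplet phase with macroscopic excitations is
therefore excluded too.

Property (i) can be dropped if the two energy scales are slightly
separated. Let
\begin{equation}
G(L)=\inf_{\varepsilon>0}\ \varepsilon/d(\varepsilon,L)
\end{equation}
be the stiffness measured by $\varepsilon$-coupling. The linear response
law of~\cite{MPR}, read as the bound
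$d(\varepsilon,L)\le C\varepsilon L^{-\theta}$, says that
$G(L)\ge cL^\theta$.

\statement{Theorem 3.} \textit{If
$\sum_n\sqrt{\delta(2^{n-1})/G(2^n)}<\infty$, the model is rigid. In
particular this is so if $d(\varepsilon,L)\le C\varepsilon L^{-\theta}$
and the pinching energy is $O(L^\omega)$ for some $\omega<\theta$. The
second condition is automatic if $\theta>1/2$.}

\pf On $2^n$ bases, let $S_{n,m}$ be the union of the ground states of
the blocks of length $2^m$, so that $S_{n,n}=S$. The excitation
$S_{n,n-1}$ has cost $P(2^{n-1})\le2\delta(2^{n-1})$. Let $y_n$ be its
distance. Comparing it with $S_\varepsilon$ in~(\ref{eq:eps}) gives
\begin{equation}
y_n\le\inf_\varepsilon\Big[d(\varepsilon,2^n)
+\frac{2\delta(2^{n-1})}\varepsilon\Big]
\le2\sqrt{2\delta(2^{n-1})/G(2^n)} .
\end{equation}
Hence $t_m=\sum_{j>m}y_j$ tends to zero, and
$2^{-n}\E|S\setminus S_{n,m}|\le t_m$ for all $n\ge m$.

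The pair densities $f_n=2^{-n}\E|S_{n,n}|$ then obey $f_n\le f_m+t_m$,
so they converge. Since
$2^{-n}\E|S\triangle S_{n,m}|\le2t_m+|f_m-f_n|$, applying this to both
$w$ and $w^\varphi$ gives
\begin{equation}
D(\varphi,2^n)\le D(\varphi,2^m)+4t_m+2|f_m-f_n| .
\end{equation}
At fixed $m$, uniqueness of the ground state implies
$D(\varphi,2^m)\to0$ as $\varphi\to0$. Given $\eta$, we can thus choose
first $m$ and then a fixed $\varphi>0$ such that
$D(\varphi,2^n)\le\eta$ for all $n\ge m$. By~(\ref{eq:sqrt}), Theorem 1
applies for every $\eta$, and $d_*=0$. \done

\subsection{The PL Model}\label{sec:pl}

In this model a single strong pair can pay for a pinch, and no stability
hypothesis is needed.

\statement{Theorem 4.} \textit{For $2<\alpha<4$ we have
$\delta^*(L)\asymp L^{2/\alpha}$, and the model is rigid.}

\pf \emph{Upper bound on $\delta$.} We use a counting estimate familiar
from heavy-tailed last-passage percolation~\cite{HM}. Let $k_n(x)$ be
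the largest size of a structure on $n$ bases whose weights all exceed
$x>0$, and put $y=n\sqrt{\Prob(w>x)}$. By the Catalan formula there are
at most $n^{2k}/k!^2$ structures with $k$ pairs. So
$\Prob(k_n(x)\ge k)\le y^{2k}/k!^2$, and $\E k_n(x)\le C\min(y,y^2)$.
Since $\alpha>2$, it follows that
$M_n\le\int_0^\infty\E k_n(x)\,dx\le Cn$.

Resampling a weight can lower $W_n$ only if its pair lies in $S$, and
then by at most that weight. The Efron--Stein inequality~\cite{BLM}
gives
\begin{equation}
\operatorname{Var}W_n\le\E\sum_{e\in S}w_e^2
\le\int_0^\infty2x\,\E k_n(x)\,dx\le Cn^{4/\alpha},
\label{eq:var}
\end{equation}
where we split the integral at $x=n^{2/\alpha}$ and used $2<\alpha<4$.
Lemma 3 with $q=2$ yields $\delta(n)\le Cn^{2/\alpha}$.

\emph{Lower bound on $\delta^*$.} Let $H_L$ be the number of allowed
pairs with weight above $\tau=KL^{2/\alpha}$. Condition on a given pair
having such a weight. Using that pair and folding its two sides
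separately shows that
\begin{equation}
\E[H_LW_L]\ge\E H_L\,\big(\tau+\mu(L-2)-2\delta^*(L)\big).
\end{equation}
On the other hand $\operatorname{Var}H_L\le\E H_L$, so
$\E[H_LW_L]\le\mu L\,\E H_L+\sqrt{\E H_L\operatorname{Var}W_L}$. For
large $L$ we have $\E H_L\ge cK^{-\alpha}$, and~(\ref{eq:var}) gives
\begin{equation}
2\delta^*(L)\ge(K-CK^{\alpha/2})L^{2/\alpha}-2\mu .
\end{equation}
The coefficient is positive for small $K$, because $\alpha>2$.

\emph{Rigidity.} Now take $K\ge1$ and $\tau=K\ell^{2/\alpha}$, with
$\ell$ large. Let $\mathcal F$ be the set of pairs of a block with
$i\le\ell/4$ and $j>3\ell/4$. Each of them encloses the core. Let $u$
consist of independent weights, those in $\mathcal F$ being conditioned
not to exceed $\tau$.

Independently, form a set $\mathcal H\subset\mathcal F$ by including
each pair with probability $\Prob(w>\tau)$, and condition it to be
non-empty. Let $p$ be the probability of this conditioning event. It is
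bounded below in terms of $K$ only. Give each $f\in\mathcal H$ an
independent weight $v_f$ conditioned to exceed $\tau$, and put
$a_f=v_f-u_f$, with $a=0$ elsewhere. With an independent $\chi$ of mean
$p$, the vector $u+\chi a$ has the law of $w$, so this is a marking.

Let $e$ be the first pair of $\mathcal H$ in a fixed order. The quantity
$|\mathcal F|\,\E[w;w>\tau]\le C\ell^{2/\alpha}$ bounds the mean total
weight of the other pairs of $\mathcal H$. It also bounds the mean loss
of optimal weight, on any set of bases of the block, when $w$ is
replaced by $u$. Using $e$ and folding its two sides separately, we
obtain
\begin{equation}
\E\sum_fa_f\le\E v_e+C\ell^{2/\alpha},\qquad
\E W_\ell(u+a)\ge\E v_e+\mu\ell-C\ell^{2/\alpha},
\end{equation}
with $C$ independent of $K$. By Lemma 1, every soft sequence satisfies
\begin{equation}
\limsup\Big\langle\sum_{f\in\mathcal H\setminus S'}a_f\Big\rangle
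\le C\ell^{2/\alpha}.
\end{equation}
We have $a_e\ge\tau/2$ except with a probability that vanishes as
$\ell\to\infty$. For large $\ell$, therefore, the limiting fraction of
marked blocks in which $S$ or $S'$ misses $e$ is at most $C/K$.

Suppose that both contain $e$. Under $e$, the structure $S$ is the
ground state of the enclosed interval. Let $\Delta_b>0$ be the smallest
gap between the two best structures of any subinterval of block $b$. If
$S'$ differs from $S$ under $e$, correcting it there gains at least
$\Delta_b$, and the gains of different blocks add. For any $x>0$, the
mean number of such blocks is thus at most
$o(L)/x+N\,\Prob(\Delta_b\le x)$. Letting $L\to\infty$ and then $x\to0$
shows that this number is $o(N)$.

Hence $\limsup\langle\Lambda\rangle\le C\ell/K$. Lemma 2 gives
$d_*\le C\log(eK)/K$ for all large $K$, so $d_*=0$. \done

\section{Conclusions}\label{sec:conclusions}

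In the GD and ND models, a droplet phase in which a single exponent
$\theta<1/2$ governs the density of excitations, the pinching energy and
the cost of changing a finite fraction of the pairs does not exist. This
rules out the standard droplet interpretation of the value
$\theta\simeq1/3$ found in~\cite{MPR}, and no other fitted value below
$1/2$ would restore it.

In the PL model the answer is complete at the level of exponents. The
pinching exponent is $2/\alpha$, as proposed in~\cite{HT}, while
macroscopic excitations have exponent $1$. There, pinching and
$\varepsilon$-coupling at fixed distance measure different things.

We have not proved that the Gaussian models are rigid. Theorem 2 leaves
one alternative, in which the pinching energy exceeds the droplet scale
$1/\Omega(L)$ by a diverging factor. To keep the scaling laws
of~\cite{MPR} together with property (i), one would need
$\delta(L)/L^{1/3}\to\infty$. The published data point the other way,
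since the pinching energies reported in~\cite{BH}, and in~\cite{HT} for
light-tailed disorder, are fitted by logarithms. If such a law and the
linear response law of~\cite{MPR} both persist at large $L$, Theorem 3
gives $\Delta E(d,L)\asymp L$. The collapse observed at finite $d$ would
then be a finite size effect.

Rigidity does not exclude a glassy phase. It means that low energy
excitations, however far they extend along the chain, change a vanishing
fraction of the pairs. The number of pairs they do change, and its
relation to their energy, is the natural quantity to study next.

\end{document}
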